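\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newcommand{\C}{\mathcal{C}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\set}[1]{\{#1\}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\lcm}{lcm}
\renewcommand{\labelenumi}{{\rm(\roman{enumi})}}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}[definition]{Example}

\title{Reduced Balanced Coherent Configurations\\ with More Than Two Fibers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let a group have $n$ inequivalent transitive actions of degree $m$ and rank $r$ with a common permutation character. Reduced $(m,n,r)$-schemes are the combinatorial model of this situation. Hirasaka and Sharafdini proved that $n=1$ if $m<2r$ and that $n\le2$ if $m\le11$, and they asked whether $n\le2$ whenever $m$ is prime. We prove the following: (i) $n\le2$ if $m$ is prime and $r=2$, which gives a proof of Wielandt's conjecture on groups of prime degree without the classification of finite simple groups; (ii) $n\le4$ if $m=2r$, and this is sharp; (iii) $n\le2$ if $m\le15$, with exactly two exceptions, $(m,n,r)=(12,3,4)$ and $(12,3,6)$.

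\medskip\noindent\emph{Keywords:} Coherent configurations, $(m,n,r)$-schemes, linked symmetric designs, groups of prime degree.
\end{abstract}

\section{Introduction}

Let $G$ be a group acting transitively on each of the finite sets $\Omega_1,\dots,\Omega_n$. These actions afford the same character exactly when $G$ has equally many orbits on all the products $\Omega_i\times\Omega_j$. Two of them are equivalent exactly when some orbit on their product is a bijection. To study how large $n$ can be for inequivalent actions, Hirasaka and Sharafdini \cite{HS} worked in the following setting.

\begin{definition}
A \emph{coherent configuration}, or \emph{scheme}, is a pair $\C=(V,\R)$, where $V$ is a finite set and $\R$ is a partition of $V\times V$ into \emph{basis relations} such that:
\begin{enumerate}
\item the diagonal is a union of basis relations, and $\R$ is closed under transposition $R\mapsto R^t$;
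\item for $R,S,T\in\R$, the number $c_{RS}^T$ of points $w$ with $(u,w)\in R$ and $(w,v)\in S$ is the same for all $(u,v)\in T$.
\end{enumerate}
A \emph{fiber} is a set $X\subseteq V$ whose diagonal $\Delta_X$ belongs to $\R$.
\end{definition}

\begin{definition}
An \emph{$(m,n,r)$-scheme}, or \emph{balanced} scheme, has $n$ fibers of size $m$, and $X\times Y$ contains exactly $r$ basis relations for all fibers $X,Y$. It is \emph{reduced} if no basis relation is a bijection between distinct fibers.
\end{definition}

In \cite{HS} balanced schemes are characterized by their central primitive idempotents, and the number of fibers of a reduced $(m,n,r)$-scheme is bounded in several cases. In particular, $n=1$ if $m<2r$, and $n\le2$ if $m\le11$ \cite[Theorems 1.3, 1.4]{HS}. Problem 2 of that paper asks whether $n\le2$ for every prime $m$. Our main theorem settles this for $r=2$, which is the case that matters for groups.

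\begin{theorem}\label{main1}
Let $X$ be a fiber of a reduced $(m,n,2)$-scheme. Then there is at most one fiber $Y\ne X$ such that the basis relations in $X\times Y$ have degrees prime to $m$. In particular, $n\le2$ if $m$ is prime.
\end{theorem}

The $(m,n,2)$-schemes are Cameron's systems of linked symmetric designs \cite{Cam}. When all the designs have the same parameters, the conclusion is known \cite[Lemma 5.4]{HS}, \cite[Lemma 2.2]{Kod}. Theorem \ref{main1} makes no such assumption, and so it implies the following conjecture of Wielandt (see \cite{Cam}).

\begin{corollary}\label{wielandt}
A transitive permutation group of prime degree $p$ has at most two conjugacy classes of subgroups of index $p$.
\end{corollary}

The corollary is a known consequence of the classification of finite simple groups (see \cite{Gur}). We know of no earlier proof that avoids the classification.

Now let $m=p$ be prime and $r\ge3$, and put $k=(p-1)/(r-1)$. Sharafdini and Hirasaka \cite[Theorem 1.2]{SH} proved that $n=1$ if $r>k^2(k+e-2)$, where $e$ is the number of prime divisors of $k$. They also proved it if $k=aq$ for a prime power $q$, where either $a\le3$, or $a=4$ and $3\nmid q+1$. The next theorem replaces the cubic bound by a linear one and covers all but finitely many $q$ for every $a$.

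\begin{theorem}\label{main2}
Let $\C$ be a reduced $(p,n,r)$-scheme with $p$ prime and $r\ge3$, and let $k=(p-1)/(r-1)$. Then $n=1$ in each of the following cases:
\begin{enumerate}
\item $r\ge2k-1$.
\item $k=aq$, where $q$ is a prime power and $q\ge a(a-1)$.
\end{enumerate}
\end{theorem}

We do not settle Problem 2 of \cite{HS} for all $r\ge3$, but we obtain it for all $p<100$ (Corollary \ref{hundred}). Our last two theorems extend \cite[Theorem 1.3(i)]{HS} and \cite[Theorem 1.4]{HS}.

\begin{theorem}\label{main3}
Let $\C$ be a reduced $(m,n,r)$-scheme.
\begin{enumerate}
\item If $m$ is odd and $m<3r$, then $n=1$.
\item If $m=2r$, then $n\le4$. Moreover, $n\le2$ if $4\nmid m$, and $n\le3$ if $m=12$.
\end{enumerate}
The bound $n\le4$ is attained for $(m,r)=(36,18)$.
\end{theorem}

\begin{theorem}\label{main4}
A reduced $(m,n,r)$-scheme with $m\le15$ and $n\ge3$ exists if and only if $(m,n,r)$ is $(12,3,4)$ or $(12,3,6)$.
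\end{theorem}

Thus $n\le3$ for $m\le15$. This range is optimal, since there is a reduced $(16,8,2)$-scheme \cite{CS}.

The article is organized as follows. Section \ref{prelim} fixes notation and proves three general lemmas. Section \ref{prime} contains the proofs of Theorems \ref{main1} and \ref{main2}. In Section \ref{reduced} we prove Theorem \ref{main3} and construct the extremal examples. Section \ref{enum} proves Theorem \ref{main4}.

\section{Preliminaries}\label{prelim}

Let $\C$ be an $(m,n,r)$-scheme, and let $X,Y,Z$ be fibers, not necessarily distinct. We write $\R_{X,Y}$ for the set of basis relations in $X\times Y$. For $R\in\R_{X,Y}$, let $A_R$ be its $m\times m$ adjacency matrix. All row and column sums of $A_R$ equal the \emph{degree} $d_R$. We put
\[
\A_{X,Y}=\operatorname{span}\set{A_R\mid R\in\R_{X,Y}},\qquad
d_{X,Y}=\set{d_R\mid R\in\R_{X,Y}},\qquad
D_{X,Y}=\prod_{R\in\R_{X,Y}}d_R ,
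\]
where $d_{X,Y}=d_{Y,X}$ is a multi-set. A subscript $X,X$ is shortened to $X$. The spaces $\A_{X,Y}$ are the blocks of the adjacency algebra $\A$. We write $J$ for an all-one matrix, $R\circ S$ for the composite relation, and $RS$ for $\set{T\mid c_{RS}^T>0}$.

The positions at which a matrix in $\A$ takes a given value form a union of basis relations. Relations of degree $1$ are called \emph{thin}. Those in $\R_X$ form the \emph{thin group} of $X$, which acts semiregularly on $X$ and acts on $\R_{X,Y}$ by composition. For the form $\langle A,B\rangle=\tr(AB^t)/m$ the matrices $A_R$ are orthogonal, and $\langle A_R,A_R\rangle=d_R$.

For $R\in\R_{X,Y}$, $S\in\R_{Y,Z}$ and $T\in\R_{X,Z}$ put $N(R,S,T)=c_{RS}^Td_T$. Since $mN(R,S,T)$ counts the triangles with sides in $R,S,T$, we have
\begin{equation}\label{N}
\lcm(d_R,d_S,d_T)\mid N,\qquad
\sum_TN=d_Rd_S,\qquad \sum_SN=d_Rd_T,\qquad \sum_RN=d_Sd_T .
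\end{equation}

\begin{theorem}[{\cite[Theorems 1.1, 2.5]{HS}}]\label{char}
For each fiber $X$, restriction $P\mapsto P_X$ is a bijection from the central primitive idempotents of $\A$ to those of $\A_X$. The degree and the multiplicity of $P_X$ do not depend on $X$.
\end{theorem}

\begin{theorem}[\cite{HU}]\label{HU}
A scheme with one fiber, of prime size, is commutative, and its non-principal irreducible characters are algebraically conjugate. Their multiplicities and the degrees of the non-diagonal basis relations are all equal.
\end{theorem}

Part (iii) of the next lemma is proved by a discriminant argument of the kind introduced by Frame \cite{Fra}.

\begin{lemma}\label{square}
The following hold:
\begin{enumerate}
\item $\A_{X,Y}$ contains an invertible rational matrix. Hence $\A_{X,Y}\cong\A_X$ as left $\A_X$-modules.
\item The set $\Sigma_X=\bigcup_{R\in\R_{X,Y}}RR^t$ does not depend on $Y$. Neither does the number of elements of $\R_{X,Y}$ fixed by a given thin relation in $\R_X$.
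\item $D_XD_{X,Y}D_{Y,Z}D_{X,Z}$ is a square.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By Theorem \ref{char}, $P_X$ and $P_Y$ are idempotents of the same rank in the full matrix algebra $\A P$. So $P_X=A_PB_P$ for some $A_P\in P_X\A P_Y$ and $B_P\in P_Y\A P_X$. Then $\sum_PA_P\in\A_{X,Y}$ is invertible. The determinant is therefore a non-zero polynomial on $\A_{X,Y}$, and it is non-zero at some rational point.

(ii) For $U\in\R_X$, the trace of $A_U$ on $\A_{X,Y}$ is $\sum_Rc_{UR}^R$, and by (i) it does not depend on $Y$. Both claims follow, since $c_{UR}^R>0$ if and only if $U\in RR^t$.

(iii) Take $A\in\A_{X,Y}$ as in (i). Let $L_Z$ be the rational matrix of the map $\A_{Y,Z}\to\A_{X,Z}$, $B\mapsto AB$, in the bases of adjacency matrices. Comparing Gram determinants gives $(\det L_Z)^2D_{X,Z}=\delta D_{Y,Z}$, where $\delta\ne0$ is the determinant of left multiplication by $A^tA$ on $\A_{Y,Z}$. By (i), $\delta$ does not depend on $Z$. Hence $D_{X,Z}/D_{Y,Z}$ and $D_X/D_{Y,X}$ differ by a rational square factor.
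\end{proof}

\begin{lemma}\label{coprime}
Let $R\in\R_{X,Y}$ and $S\in\R_{Y,Z}$ have coprime degrees $a$ and $b$. Then $RS=\set{T}$, where $d_T\mid ab$ and $d_T\ge\max(a,b)$. Moreover:
\begin{enumerate}
\item Given $R$ and $T$, there are at most $d_T/b$ such $S$ of degree $b$. Given $S$ and $T$, there are at most $d_T/a$ such $R$ of degree $a$.
\item If $d_T=b$, then the $R$-neighbours of any $x\in X$ index equal rows of $A_S$. The classes of equal rows have a common size, which is at least $a$ and divides $\gcd(m,b)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{N}, exactly one $N(R,S,T)$ is non-zero, and it equals $ab$. The first assertion and (i) now follow from \eqref{N}. If $y$ is an $R$-neighbour of $x$, then all $S$-neighbours of $y$ are $T$-neighbours of $x$, and the two sets coincide when $d_T=b$. Equality of rows is given by the entries $b$ of $A_SA_S^t$, so the classes have a common size. Both $Y$ and the support of a column of $A_S$ are unions of classes.
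\end{proof}

\begin{lemma}\label{two}
Let $\C$ be reduced, $X\ne Y$, and $R\in\R_{X,Y}$ with $d_R=2$.
\begin{enumerate}
\item The bipartite graph $R$ is a disjoint union of cycles of length $2\ell$, where $\ell$ is an even divisor of $m$ and $r\ge\ell/2+1$. The thin group of $X$ contains an involution.
\item If $\ell>2$, then $A_RA_R^t=2I+A_U$ for some $U\in\R_X$ of degree $2$.
\item If an odd number $b$ occurs $j$ times in $d_{Y,Z}$, then $2b$ occurs at least $j/2$ times in $d_{X,Z}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The distance relations of the graph are unions of basis relations, so its cycles have a common length $2\ell$. Distance $\ell$ gives a thin relation. As $\C$ is reduced, $\ell$ is even, and this relation is an involution of $X$. The distances $0,2,\dots,\ell$ give the bound on $r$.

(ii) Otherwise the distance-two relation on $X$ contains a thin relation $t$, and $R\cap(t\circ R)$ has degree $1$.

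(iii) In Lemma \ref{coprime} the case $d_T=b$ is impossible, since the size of a class would be a multiple of $\ell$ dividing $b$. So $d_T=2b$, and Lemma \ref{coprime}(i) applies.
\end{proof}

\section{Balanced schemes with fibers of prime size}\label{prime}

For Theorem \ref{main1} we need the standard relations among three linked designs (compare \cite{Cam}).

\begin{lemma}\label{linked}
Let $X_1,X_2,X_3$ be distinct fibers of a reduced $(m,n,2)$-scheme. There are $R_1\in\R_{X_2,X_3}$, $R_2\in\R_{X_3,X_1}$, $R_3\in\R_{X_1,X_2}$, positive integers $t_i$ and integers $\nu_i$ such that, for $k_i=d_{R_i}$ and $\set{i,j,l}=\set{1,2,3}$,
\begin{equation}\label{param}
k_i(m-k_i)=t_jt_l(m-1),\qquad k_jk_l=t_ik_i+\nu_im,\qquad 2\le t_jt_l\le m-2 .
\end{equation}
\end{lemma}

\begin{proof}
Choose the $R_i$ arbitrarily and put $A_i=A_{R_i}$. As $r=2$, we have $A_iA_i^t=A_i^tA_i=u_iI+\lambda_iJ$, where $u_i=k_i-\lambda_i=k_i(m-k_i)/(m-1)$. Since $2\le k_i\le m-2$, we get $2\le u_i\le m-2$.

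For each cyclic shift $(i,j,l)$ of $(1,2,3)$ there are integers $t_i,\nu_i$ with $A_jA_l=t_iA_i^t+\nu_iJ$. Row sums give the second equation. On vectors with sum zero, $A_1A_2A_3$ acts as the scalar $t_3u_3=t_1u_1$, and $A_2A_3A_1$ acts as $t_1u_1=t_2u_2$. Call this number $\tau$. As $A_i$ multiplies the length of such a vector by $\sqrt{u_i}$, we have $\tau^2=u_1u_2u_3$. Hence $t_jt_l=\tau^2/(u_ju_l)=u_i$. Replacing $R_1$ by its complement changes the sign of $\tau$, so we can arrange that all $t_i>0$.
\end{proof}

The proof below is in the spirit of Runge's method for Diophantine equations. We find a rational function of the parameters that is an integer and is small enough to be determined by a congruence.

\begin{proof}[\bf Proof of Theorem \ref{main1}]
Suppose that the theorem fails for $X=X_3$. Then we have \eqref{param} with $k_1$ and $k_2$ prime to $m$. Put $u_i=t_jt_l$ and $\lambda_i=k_i-u_i$, so that
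\begin{equation}\label{ksq}
k_i^2=u_i+\lambda_im .
\end{equation}
It follows that all $t_i$, and then all $k_i$, are prime to $m$. Set
\[
\sigma_i=\frac{2k_i-m}{m},\qquad c=\frac{m-2}{m},\qquad \eps=\frac{4(m-1)}{m^2},\qquad
w_i=\sigma_j\sigma_l+c\,t_i\sigma_i ,
\]
and let $e_1,e_2,e_3$ be the elementary symmetric functions of $t_1,t_2,t_3$. By \eqref{param},
\begin{equation}\label{sig}
\sigma_i^2=1-\eps t_jt_l,\qquad c^2=1-\eps .
\end{equation}
Since $t_jt_l\ge2$, we have $\eps\le1/2$, and hence $m\ge7$.

\smallskip
\emph{Step 1: each $w_i$ is an integer.} By symmetry let $i=3$. Square the equation $k_1k_2=t_3k_3+\nu_3m$, substitute \eqref{ksq}, cancel $u_1u_2=t_3^2u_3$ and divide by $m$. This gives
\[
u_1\lambda_2+u_2\lambda_1\equiv t_3^2\lambda_3+2t_3k_3\nu_3\pmod m .
\]
As $u_i\equiv k_i^2$, $\lambda_i\equiv k_i(1-k_i)$ and $t_3k_3\equiv k_1k_2$, this reads
\[
k_1k_2(k_1+k_2-2k_1k_2)\equiv k_1k_2(t_3-k_1k_2+2\nu_3)\pmod m .
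\]
Cancelling $k_1k_2$, we see that $y=(2\nu_3+t_3+t_3k_3-k_1-k_2)/m$ is an integer. On the other hand,
\[
m^2w_3=(2k_1-m)(2k_2-m)+(m-2)t_3(2k_3-m)=m^2(2y+1-t_3).
\]

\smallskip
\emph{Step 2: the number
\begin{equation}\label{gamma}
\gamma=2c\sigma_1\sigma_2\sigma_3-\eps e_1-\eps(1-2\eps)e_3
\end{equation}
is an integer.} By \eqref{sig},
\begin{align}
w_i^2&=(1-\eps t_it_l)(1-\eps t_it_j)+2ct_i\sigma_1\sigma_2\sigma_3+(1-\eps)t_i^2(1-\eps t_jt_l)\notag\\
&=t_i^2+\gamma t_i+1 .\label{wsq}
\end{align}
So $\gamma t_i\in\ZZ$. Also $\gamma\in\ZZ[1/m]$ and $\gcd(t_i,m)=1$, whence $\gamma\in\ZZ$.

\smallskip
\emph{Step 3: $\gamma=-2$.} In $\ZZ[1/m]$ the number $\eps$ is a multiple of $m-1$. So \eqref{sig} and \eqref{gamma} give
\[
\gamma^2\equiv4\pmod{m-1}.
\]
They also give $\gamma<2$, because $\eps\le1/2$. Let $t=\min t_i$. Then $t^2\le m-2$ by \eqref{param}, and $\gamma\ge-(t+1/t)$ by \eqref{wsq}. Therefore
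\[
-(m-1)<-4\le\gamma^2-4\le(t-1/t)^2<m-1 .
\]
Thus $\gamma^2=4$, and $\gamma=-2$.

\smallskip
\emph{Step 4: the contradiction.} By \eqref{sig}, \eqref{gamma} and Step 3,
\[
\bigl(-2+\eps(e_1+e_3)-2\eps^2e_3\bigr)^2=4(1-\eps)(1-\eps e_2+\eps^2e_1e_3-\eps^3e_3^2).
\]
The terms of degrees $0$, $3$ and $4$ in $\eps$ cancel, and there remains
\begin{equation}\label{last}
\eps\bigl((e_3-e_1)^2+8e_3-4e_2\bigr)=4(e_3-e_2+e_1-1).
\end{equation}
Put $s_i=t_i-1$ and
\[
\Pi=s_1s_2s_3=e_3-e_2+e_1-1,\qquad Q=\Pi+s_1s_2+s_1s_3+s_2s_3=e_3-e_1+2 .
\]
At most one $s_i$ vanishes, so $Q>\Pi\ge0$. Equation \eqref{last} says that $\eps(Q^2+4\Pi)=4\Pi$, that is,
\[
(m-1)Q^2=(m-2)^2\,\Pi .
\]
Hence $m-2$ divides $Q$. But then $(m-1)Q^2\ge(m-1)(m-2)Q>(m-2)^2\Pi$, a contradiction.
\end{proof}

\begin{proof}[\bf Proof of Corollary \ref{wielandt}]
Let $G$ be the group, and note that $p^2\nmid|G|$. If $G$ is solvable, its subgroups of index $p$ are conjugate by Hall's theorem. Assume it is not. A non-trivial normal subgroup of $G$ is transitive, so its order is divisible by $p$. Hence every transitive action of $G$ of degree $p$ is faithful, and it is doubly transitive by Burnside's theorem.

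On the product of two such actions $G$ is intransitive, as $p^2\nmid|G|$. So the two permutation characters share their non-principal constituent, and there are exactly two orbits. Thus $n$ classes of subgroups of index $p$ give a reduced $(p,n,2)$-scheme, and $n\le2$.
\end{proof}

Theorem \ref{main2} rests on the following lemma.

\begin{lemma}\label{variance}
Let $\C$, $p$, $r$ and $k$ be as in Theorem \ref{main2}. Let $R\in\R_{X,Y}$ with $X\ne Y$, and write $d_R=xb$ with $b=\gcd(d_R,k)$. Then $x<b$. If $x\ge2$, then $r<2b-1$.
\end{lemma}

\begin{proof}
Put $d=d_R\ge2$. For $S\in\R_{Y,X}$ consider the $r-1$ numbers $c_{RS}^U$ with $\Delta_X\ne U\in\R_X$. They are multiples of $x$ by \eqref{N}, because $d_U=k$. Let $L_S$ be their sum and $Q_S$ the sum of their squares. Then $L_S=d(d_S-\delta_{S,R^t})/k$.

The trace of left multiplication by $A_R^tA_R$ on $\A_{Y,X}$ is
\[
\sum_S\frac{\langle A_RA_S,A_RA_S\rangle}{d_S}=d+k\sum_S\frac{Q_S}{d_S}.
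\]
By Lemma \ref{square}(i) and Theorem \ref{HU}, it is also the sum of the irreducible character values of $A_R^tA_R$, which is $d^2+(pd-d^2)/k$. Hence
\begin{equation}\label{var}
\sum_S\frac{Q_S}{d_S}=\frac{d(d-1)}k+\frac{d(p-d)}{k^2},\qquad
\sum_S\frac{(r-1)Q_S-L_S^2}{d_S}=\frac{(r-2)d(p-d)}{k^2}.
\end{equation}

The matrix $A_R$ has rank greater than one, and the non-principal character values of $A_R^tA_R$ are conjugate. So $A_R$ is invertible. As $r\ge3$, any two of the $A_S$ together with $J$ are linearly independent. Hence $A_RA_S\in\operatorname{span}\set{I,J}$ for at most one $S$.

We can therefore choose $r-1$ relations $S$ for which the numbers $c_{RS}^U$ are not all equal. For each of them $(r-1)Q_S-L_S^2$, the sum of the squared differences of these numbers, is at least $(r-2)x^2$. Their degrees sum to at most $p-1=(r-1)k$, so the reciprocals sum to at least $(r-1)/k$. Now \eqref{var} gives $x^2\le d(p-d)/(p-1)<xb$.

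Finally, $Q_S\ge xL_S$ for all $S$, so \eqref{var} gives $x(dr-1)<d(d-1)+d(r-1)$. Thus $(x-1)r<xb-1$, and $xb-1\le(x-1)(2b-1)$ when $x\ge2$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{main2}]
Suppose that $X\ne Y$ are fibers. We combine Lemma \ref{variance} with two observations from \cite{SH}.

(i) The $r$ numbers in $d_{X,Y}$ exceed $1$ and have sum $(r-1)k+1$, so they cannot all divide $k$. Hence $x\ge2$ for some $R$, and $r<2k-1$.

(ii) As $p$ is prime to $q$, so is $d_R$ for some $R\in\R_{X,Y}$. The row sums of $A_RA_R^t$ show that $k\mid d_R(d_R-1)$. Hence $d_R\ge q+1$. But $b\mid a$, so $d_R\le b(b-1)\le a(a-1)\le q$.
\end{proof}

\begin{corollary}\label{hundred}
A reduced $(p,n,r)$-scheme with $p<100$ prime has $n\le2$.
\end{corollary}

\begin{proof}
Suppose that $X,Y,Z$ are distinct fibers. Then $r\ge3$ by Theorem \ref{main1}. By \cite[Sections 1 and 5]{SH}, this leaves only $p=71$ and $r=3$, with degrees $15,21,35$ between distinct fibers. Take $R\in\R_{X,Y}$ and $S\in\R_{Y,Z}$ of degree $21$. The relations of degree $35$ in $\R_Y$ are not symmetric, by parity, so $A_R^tA_R=A_SA_S^t=15I+6J$. Hence $\langle A_RA_S,A_RA_S\rangle=2961$. By \eqref{N} the three numbers $N(R,S,T)$ have the form $105\alpha$, $21\beta$, $105\gamma$, where
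\[
5\alpha+\beta+5\gamma=21,\qquad 35\alpha^2+\beta^2+15\gamma^2=141 .
\]
Then $\beta\in\set{1,6,11}$, and none of these gives a solution in non-negative integers.
\end{proof}

\section{Reduced $(m,n,r)$-schemes with $m<3r$}\label{reduced}

\begin{proof}[\bf Proof of Theorem \ref{main3}]
(i) By Lemma \ref{two}(i), all degrees between distinct fibers are at least $3$. So $n\ge2$ implies $m\ge3r$.

(ii) Assume $n\ge3$. Every basis relation between distinct fibers has degree $2$. Let $X,Y,Z$ be distinct and $R\in\R_{X,Y}$. Suppose that $A_RA_R^t=2I+A_U$ as in Lemma \ref{two}(ii). By Lemma \ref{square}(ii), $A_SA_S^t=2I+A_U$ for some $S\in\R_{X,Z}$. The two $R$-neighbours of a point of $Y$ then have exactly one common $S$-neighbour. So the entries $2$ of $A_R^tA_S$ form a thin relation in $\R_{Y,Z}$, which is impossible.

Therefore every basis relation $R$ between distinct fibers is a disjoint union of copies of $K_{2,2}$. There is a unique non-identity thin relation $t_R$ with $t_R\circ R=R$, and $RR^t$ consists of $t_R$ and the diagonal. For two such relations $R,S$ starting in the same fiber,
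\begin{equation}\label{star}
t_R=t_S\quad\Longrightarrow\quad R^t\circ S\text{ has degree }2 .
\end{equation}

By \eqref{N}, all degrees in $d_X$ divide $4$. Their mean is $2$ and one of them is $1$, so some $U\in\R_X$ has degree $4$. The set $H=UU^t$ lies in $\Sigma_X$ and so consists of thin relations. Hence $H$ is the stabilizer of $U$ in the thin group, and $|H|=4$ by \eqref{N}. In particular $4\mid m$.

Each $R\in\R_{X,Y}$ lies in $UR'$ for some $R'\in\R_{X,Y}$. This set is $H$-invariant and has at most two elements by \eqref{N}, so $t_R\in H$. Thus $\Sigma_X=H$. For every $Y\ne X$, the relation $t_R$ therefore takes exactly the three non-identity values in $H$ as $R$ runs over $\R_{X,Y}$.

Fix $(x,x')\in U$. Give each point $y\notin X$ the \emph{label} $(t_R,t_{R'})$, where $(x,y)\in R$ and $(x',y)\in R'$. There are nine possible labels, and each fiber other than $X$ carries at least three. Since $U\subseteq R\circ R'^t$, \eqref{star} gives
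\begin{equation}\label{distinct}
t_{R^t}\ne t_{R'^t}.
\end{equation}
Suppose that $y$ and $z$ lie in different fibers and have the same label. Let $(x,z)\in S$, $(x',z)\in S'$ and $(y,z)\in T$. By \eqref{star}, $T=R^t\circ S=R'^t\circ S'$. Then $t_{R^t}=t_T=t_{R'^t}$, contrary to \eqref{distinct}. Hence $3(n-1)\le9$.

If $m=12$, then $d_Y=\set{1,1,1,1,4,4}$ for every fiber $Y$. Suppose that some label has $t_R=t_{R'}$. By \eqref{star}, $R^t\circ R'$ is a union of two elements of the abelian thin group of $Y$. It is invariant under both $t_{R^t}$ and $t_{R'^t}$, contrary to \eqref{distinct}. Hence $3(n-1)\le6$.

The last assertion of the theorem is Example \ref{ex}(i) below.
\end{proof}

Our examples are fusions of Klein configurations, which go back to Evdokimov and Ponomarenko \cite{EP}. The one underlying (ii) and (iii) is attached to the Pappus configuration and appears in \cite{FKV}.

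\begin{example}\label{ex}
Let $(\ell_\lambda)_{\lambda\in\Lambda}$ be a family of lines of the affine plane $\mathbb F_3^2$, with repetitions allowed. Let $V$ consist of the pairs $(\lambda,u)$, where $u$ is one of the four functions $\ell_\lambda\to\set{\pm1}$ with product $1$. On the $4\times4$ block $(\lambda,\mu)$ of $V\times V$ take the all-one matrix $J_{\lambda\mu}$ and, for each $P\in\ell_\lambda\cap\ell_\mu$, the matrix $M^P_{\lambda\mu}$ with $(u,v)$-entry $u(P)v(P)$.

The maps $u\mapsto u(P)$ are the three non-trivial characters of a Klein four-group. Hence $M^P_{\lambda\mu}M^Q_{\mu\nu}$ is $4M^P_{\lambda\nu}$ if $P=Q$ and is zero otherwise, and products of an $M$ with a $J$ vanish. So the span of these matrices is an algebra. It contains $I$ and $J$ and is closed under transposition and entrywise products. It is therefore the adjacency algebra of a scheme. In a block whose two lines meet in one point, the basis relations have degree $2$.

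Let a group $G$ of affine maps act compatibly on $\Lambda$. It acts on $V$ and permutes the matrices above, and the orbit sums span the adjacency algebra of a fusion $\C$. The fibers of $\C$ correspond to the orbits of $G$ on $\Lambda$. The number of basis relations between two fibers is the number of orbits on the corresponding pairs $(\lambda,\mu)$ plus the number of orbits on triples $(\lambda,\mu,P)$. In each case below the fibers correspond to directions, so $\C$ is reduced.
\begin{enumerate}
\item Let $\Lambda$ consist of the pairs $(L,g)$, where $L$ is a one-dimensional subspace and $g\in\mathbb F_3^2$. Let $\ell_{(L,g)}=g+L$, and let $G$ be the translation group. Then $r=9+9$, and $\C$ is a reduced $(36,4,18)$-scheme.
\item Fix a one-dimensional subspace $L_0$. Let $\Lambda$ be the set of nine lines not parallel to $L_0$, and let $G$ consist of the translations by $L_0$. Then $r=3+3$, and $\C$ is a reduced $(12,3,6)$-scheme.
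\item With $\Lambda$ as in (ii), let $G=\set{P\mapsto\pm P+a\mid a\in L_0}$. Then $r=2+2$, and $\C$ is a reduced $(12,3,4)$-scheme.
\end{enumerate}
\end{example}

\noindent\textbf{Problem:} Is $n$ bounded over all reduced $(m,n,r)$-schemes with $m<3r$?

\section{Enumeration of $(m,n,r)$-schemes for $m\le15$}\label{enum}

Throughout this section $\C$ is a reduced $(m,n,r)$-scheme with $n\ge3$, and $X,Y,Z$ are any three distinct fibers. Thus $2\le r\le m/2$.

\begin{proof}[\bf Proof of Theorem \ref{main4}]
Existence is Example \ref{ex}(ii), (iii). Conversely, $m\ge12$ by \cite[Theorem 1.4]{HS}. (For $(m,r)=(7,3)$ and $(11,3)$ that proof uses a lemma of Higman in which a gap was later reported \cite{SH}. Theorem \ref{main2} covers both cases.) Theorems \ref{main1} and \ref{main2} exclude $m=13$.

Let $m\in\set{12,14,15}$. If $r=2$, each $d\in d_{X,Y}$ satisfies $2\le d\le m-2$ and $m-1\mid d(m-d)$. This forces $m=15$ and $d\in\set{7,8}$, contrary to Theorem \ref{main1}. By Theorem \ref{main3} we have $r\le6$ if $m=14$, $r\le5$ if $m=15$, and $n=3$ if $(m,r)=(12,6)$. The remaining cases are treated in the lemmas below.
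\end{proof}

We shall use the following instance of Lemma \ref{coprime}. Let $m\in\set{14,15}$ and $r\ge3$, so that $\gcd(m,4)<3$ and $12\notin d_{X,Z}$. Then for $R\in\R_{X,Y}$ and $S\in\R_{Y,Z}$,
\begin{equation}\label{346}
d_R=3,\ d_S=4\quad\Longrightarrow\quad RS=\set{T}\text{ with }d_T=6 .
\end{equation}

\begin{lemma}
If $m\in\set{12,14,15}$, then $r\ne3$.
\end{lemma}

\begin{proof}
Suppose that $r=3$. If $\R_X$ has a non-symmetric relation, then $d_X=\set{1,7,7}$. All these degrees are powers of $7$ and $7\nmid m$, so $n=1$ by \cite[Theorem 1.3(ii)]{HS}. Hence every fiber carries a strongly regular graph. Up to complement, it either has parameters $(15,6,1,3)$ and multiplicities $1,5,9$, or is a union of $g$ cliques of size $s$ and has multiplicities $1,g-1,m-g$ (see the tables in \cite{BVM}). By Theorem \ref{char}, all fibers are of the same type.

In the first case $d_X=\set{1,6,8}$. Some degree in $d_{X,Y}$ is odd, so some degree there is at least $8$ by Lemma \ref{coprime}. As $2\notin d_{X,Y}$, we get $\set{3,3,9}$ or $\set{3,4,8}$. Lemma \ref{coprime} for the degrees $8$ and $3$ excludes the former. The latter then holds for all pairs of fibers, contrary to \eqref{346}.

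In the second case, averaging over the cliques is a central idempotent $E$ of $\A$, by Theorem \ref{char}. So $E\A_{X,Y}$ is the space of matrices in $\A_{X,Y}$ that are constant on the $s\times s$ blocks, and it has dimension $2$. We may therefore write $\R_{X,Y}=\set{R,R',T}$ with $A_R+A_{R'}=B\otimes J$. Here $B$ is a $g\times g$ zero-one matrix with row and column sums $w$, where $1\le w<g$. Any two rows of $B$ have $\lambda=w(w-1)/(g-1)$ common ones.

Since $EA_R=A_RE$ is a multiple of $B\otimes J$, the non-zero blocks of $A_R$ have constant row and column sums $\kappa$. We may assume $\kappa\le s/2$. Then $d_{X,Y}=\set{w\kappa,\,w(s-\kappa),\,(g-w)s}$ with $w\kappa\ge2$. The off-diagonal entries of $A_RA_R^t$ are $w\kappa(\kappa-1)/(s-1)$ and $\lambda\kappa^2/s$. These two numbers and $\lambda$ are integers only in the following cases.
\[
\begin{array}{|c|c|c|c|c|}\hline
(g,s)&(w,\kappa)&d_X&d_{X,Y}&\text{Excluded by}\\\hline
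(6,2)&(5,1)&\set{1,1,10}&\set{2,5,5}&\text{Lemma \ref{square}(iii)}\\
(7,2)&(4,1)&\set{1,1,12}&\set{4,4,6}&\text{Lemma \ref{square}(iii)}\\
(2,7)&(1,3)&\set{1,6,7}&\set{3,4,7}&\text{Lemma \ref{square}(iii)}\\
(5,3)&(4,1)&\set{1,2,12}&\set{3,4,8}&\text{\eqref{346}}\\\hline
\end{array}
\]
Since $(g,s)$ determines the row, $d_{X,Y}=d_{Y,Z}=d_{X,Z}$, and the last column applies.
\end{proof}

\begin{lemma}\label{quot}
Let $m=sp$ with $p$ prime, and let $R\in\R_{X,Y}$ be a disjoint union of $p$ copies of $K_{s,s}$, which divide each of $X,Y$ into $p$ classes. Then there is a divisor $k$ of $p-1$ with $r\ge2+(p-1)/k$ such that every other $S\in\R_{X,Y}$ meets exactly $pk$ products of classes, and $k\mid sd_S$.
\end{lemma}

\begin{proof}
Put $e=R\circ R^t$ and $f=R^t\circ R$. By Theorem \ref{HU}, the non-diagonal basis relations of the quotient scheme $X/e$ have a common degree $k$. As $e$ contains at least two basis relations, the bound on $r$ follows.

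If $U\in SR^t$, then $S\subseteq U\circ R$, so $e\circ S\circ R^t=e\circ U\circ e$. This is the preimage of one non-diagonal basis relation of $X/e$. Thus $S$ meets $pk$ products of classes. Each contains the same number of pairs of $S$, namely the coefficient of $A_S$ in $A_eA_SA_f$. So $pk\mid md_S$.
\end{proof}

\begin{lemma}
If $m=14$, then $r\notin\set{4,5,6}$.
\end{lemma}

\begin{proof}
Assume otherwise, and suppose first that $2\in d_{X,Y}$. In Lemma \ref{two} we must have $\ell=2$, and the thin groups of $X$ and $Y$ have order $2$. Lemma \ref{quot} applies with $k>1$. A second relation of degree $2$ would be a union of copies of $K_{2,2}$ on the same classes, giving $k=1$. So $2$ occurs at most once in $d_{X,Y}$.

Also $d_{X,Y}\ne\set{2,4,4,4}$, as this would give $k=2$ and $r\ge5$. If $d_{X,Y}$ is $\set{2,3,3,3,3}$ or $\set{2,3,4,5}$, then Lemma \ref{two} shows that $d_X$ contains $1,1,6,6$ or $6,10$, respectively. Both are impossible. Lemma \ref{coprime} for the degrees $3$ and $5$ excludes $\set{3,3,3,5}$.

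There remain $\set{2,3,3,6}$ and $\set{3,3,4,4}$. If $d_{Y,Z}$ is the latter, then \eqref{346} and Lemma \ref{coprime}(i) give two degrees $6$ in $d_{X,Z}$. So all three multi-sets are $\set{2,3,3,6}$. Then $d_X=\set{1,1,6,6}$ by Lemma \ref{two}, contrary to Lemma \ref{square}(iii).
\end{proof}

\begin{lemma}
If $m=15$, then $r\notin\set{4,5}$.
\end{lemma}

\begin{proof}
Otherwise $d_{X,Y}$ is $\set{3,3,3,6}$, $\set{3,3,4,5}$, $\set{3,4,4,4}$ or $\set{3,3,3,3,3}$. Suppose that $S\in\R_{Y,Z}$ has degree $4$. By \eqref{346}, $d_{X,Y}=d_{X,Z}=\set{3,3,3,6}$, and the three relations of degree $3$ in $\R_{X,Y}$ have the same product with $S$. This contradicts Lemma \ref{coprime}(i). So $d_{X,Y}$ is always $\set{3,3,3,6}$ or always $\set{3,3,3,3,3}$.

No relation in $\R_{X,Y}$ is a disjoint union of copies of $K_{3,3}$, since Lemma \ref{quot} would give $k=1$ and $r\ge6$. Suppose that $U\in\R_X$ has degree greater than $1$ and prime to $3$. By Lemma \ref{coprime}(ii), its product with each relation of degree $3$ in $\R_{X,Y}$ has degree $6$. This again contradicts Lemma \ref{coprime}(i).

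Hence $d_X$ is $\set{1,1,1,12}$, $\set{1,1,1,6,6}$ or $\set{1,1,1,3,9}$. The first two contradict Lemma \ref{square}(iii). In the third, the quotient by the thin group has five points and degrees $1,1,3$, contrary to Theorem \ref{HU}.
\end{proof}

\begin{lemma}\label{twelve}
If $m=12$, then $r\ne5$. If moreover $r=4$, then $d_X=\set{1,1,2,8}$ and $d_{X,Y}=\set{2,2,4,4}$.
\end{lemma}

\begin{proof}
For $r=5$ the candidates for $d_{X,Y}$ are $\set{2,2,2,2,4}$ and $\set{2,2,2,3,3}$. Lemma \ref{two}(iii) excludes the second, and also every odd degree greater than $1$ in $d_X$. So $d_X$ is $\set{1,1,1,1,8}$, $\set{1,1,2,2,6}$ or $\set{1,1,2,4,4}$. Each contradicts Lemma \ref{square}(iii).

For $r=4$ the candidates are
\[
\set{3,3,3,3},\quad\set{2,2,3,5},\quad\set{2,3,3,4},\quad\set{2,2,2,6},\quad\set{2,2,4,4}.
\]
Suppose that $d_{X,Y}$ is the first, and let $U\in\R_X$ have degree $b$ prime to $3$. By Lemma \ref{coprime}, left multiplication by $A_U/b$ permutes the basis of $\A_{X,Y}$, and so is an isometry. Lemma \ref{square}(i) gives $A_U^tA_U=b^2I$, that is, $b=1$. Thus $d_X=\set{1,1,1,9}$. By Lemma \ref{square}(ii), some $R\in\R_{X,Y}$ is not fixed by the thin group. The row sums of $A_RA_R^t$ then give $9\equiv3\pmod9$, a contradiction.

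The second candidate would give $6,10\in d_X$, by Lemma \ref{two}(iii). If $d_{Y,Z}$ is the third, then Lemma \ref{two} gives $d_{X,Y}=d_{X,Z}=\set{2,2,2,6}$ and $d_Y=\set{1,1,4,6}$, contrary to Lemma \ref{square}(iii).

So only the last two occur, and $D_X$ is a square or three times a square. By Lemma \ref{two}, $d_X$ contains $1,1$ and no odd number greater than $3$. Hence $d_X=\set{1,1,2,8}$. Let $W\in\R_X$ and $R\in\R_{X,Y}$ have degrees $8$ and $2$. By \eqref{N}, $N(W,R,T)$ is a multiple of $\lcm(8,d_T)$ and is at most $2d_T$, and the sum over $T$ is $16$. So $\R_{X,Y}$ has two relations $T,T'$ of degree $4$, and
\begin{equation}\label{WR}
A_WA_R=2(A_T+A_{T'}).\qedhere
\end{equation}
\end{proof}

\begin{lemma}
If $(m,r)=(12,4)$, then $n=3$.
\end{lemma}

\begin{proof}
We keep the notation of Lemma \ref{twelve}. Comparing degrees shows that $E=J-A_W$ is the matrix of an equivalence relation on $X$ with three classes of size $4$. Put $F_{XY}=J-A_T-A_{T'}$. By \eqref{WR}, $EA_R=2F_{XY}$. So the rows of $F_{XY}$ agree within each class, and by symmetry so do the columns. Thus $F_{XY}$ matches the classes of $X$ with those of $Y$. The zero-one matrix $F_{XY}F_{YZ}F_{ZX}/16\in\A_X$ has row sums $4$, so it is $E$. We may therefore number the classes of every fiber $1,2,3$ so that all these matchings preserve the numbers.

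Let $M=M_{XY}=A_T-A_{T'}$, with $4\times4$ blocks $M_{ij}$. Then $M_{ii}=0$, and all other entries are $\pm1$. Since $A_TF_{XY}^t=A_{T'}F_{XY}^t=2A_W$, every block has row sums zero, and by symmetry column sums zero. The off-diagonal blocks of $M^tM$ and $MM^t$ are constant, and hence vanish. In particular,
\begin{equation}\label{orth}
M_{12}^tM_{13}=0,\qquad M_{12}M_{32}^t=0 .
\end{equation}

Let $t$ be the thin involution of $X$, so that $A_tM=\pm M$. Up to sign there are three $\pm1$-vectors with sum zero on the first class of $X$. One is fixed by $t$ and two are negated. By \eqref{orth} we must have $A_tM=-M$, and all columns of $M_{12}$ are, up to sign, the same negated vector $v_Y$. By Lemma \ref{square}(ii), $t$ fixes two elements of $\R_{X,Y}$. So $M$ spans the $(-1)$-eigenspace of $A_t$ on $\A_{X,Y}$.

If $n\ge4$, we can choose $Y\ne Z$ with $v_Y=\pm v_Z$. Put $M'=M_{XZ}$. The matrix $M^tM'$ is negated by the thin involution of $Y$, so it is a multiple of $M_{YZ}$. Its $(2,2)$-block gives
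\[
M_{12}^tM'_{12}+M_{32}^tM'_{32}=0 .
\]
Multiplying on the left by $M_{12}$ and using \eqref{orth}, we get
\[
0=M_{12}M_{12}^tM'_{12}=4v_Yv_Y^tM'_{12}=16M'_{12},
\]
a contradiction.
\end{proof}

\end{document}
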